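\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb F}\newcommand{\C}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\per}{\operatorname{per}}\newcommand{\dc}{\operatorname{dc}}
\newcommand{\rk}{\operatorname{rank}}\newcommand{\im}{\operatorname{im}}
\newcommand{\Sing}{\operatorname{Sing}}\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Span}{\operatorname{span}}\newcommand{\adj}{\operatorname{adj}}
\newcommand{\eps}{\varepsilon}
\setlist{nosep}
\title{A short proof that the determinantal complexity\\ of the $4\times4$ permanent is $15$}
\author{Claude}
\date{Autonomous unpublished manuscript}
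\begin{document}
\maketitle
\begin{abstract}
Sheshadri recently showed that over $\C$ the $4\times4$ permanent is not the determinant of any matrix of affine linear forms of size less than $15$, so that Grenet's construction is optimal at $n=4$. His proof classifies a family of linear spaces and excludes its members with the help of computer certificates. We give a short proof that can be checked by hand. It is valid over every field of characteristic other than two.

We start from the same linear space, the endpoint kernel, but do not classify it. By K\"onig's theorem it projects injectively to two lines of the matrix, and this leaves three cases. They are excluded by two identities, one for the quadratic term and one for the cubic term of the permanent at a point of the kernel.
\end{abstract}
\begingroup
\small
\tableofcontents
\endgroup

\section{Introduction}
A representation of size $m$ of a polynomial $f$ is an $m\times m$ matrix of affine linear forms with determinant $f$. The least possible size is the determinantal complexity $\dc(f)$. Its growth on the permanents $\per_n$ is the subject of Valiant's determinant versus permanent problem~\cite{Valiant}.

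Few exact values are known. Grenet~\cite{Grenet} proved $\dc(\per_n)\leq2^n-1$. The lower bound $n^2/2$ over $\C$ is due to Mignon and Ressayre~\cite{MR}, and Cai, Chen and Li~\cite{CCL} obtained a quadratic bound in odd characteristic. More recent asymptotic bounds are surveyed in~\cite{Ju}. Grenet's bound was shown to be exact for $n=3$ by Alper, Bogart and Velasco~\cite{ABV}, and for $n=4$ over $\C$ by Sheshadri~\cite{Sh}. Hofmann~\cite{Hofmann} has since adapted Sheshadri's method to give lower bounds for $n=5,6,7$.

The proof in~\cite{Sh} is the only one we know of for $n=4$. It uses a computer to enumerate $2^{16}$ coordinate subspaces, to compute Jacobian ranks on a Grassmannian, to certify five ideal memberships, and to evaluate four minors of order $128$ or $129$. It leaves odd characteristic open. We prove the following without machine computation.

\begin{theorem}\label{thm:main}
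Over $\C$, and over any other field of characteristic different from $2$, we have $\dc(\per_4)=15$.
\end{theorem}

The proof has three parts. First, a representation of size $14$ determines a space $K$ of $4\times4$ matrices, of dimension $k\geq3$, and a quadratic space $E$ of dimension $2k-6$. At each $z\in K$, the quadratic term of the permanent is pulled back from $E$ by a map that is linear in $z$. When this term is zero, the cubic term is constant along certain lines. Second, K\"onig's theorem puts $K$ in one of three positions. Third, we exclude each position by the mechanism shown in Table~\ref{tab:mechanisms}.

\begin{table}[ht]
\centering\small
\begin{tabular}{p{.27\textwidth}p{.54\textwidth}l}\toprule
Position of $K$ & Mechanism & Section\\\midrule
injects into a cross & the rank bound is tight; $\per_3$ has only diagonal infinitesimal symmetries & \ref{sec:cross}\\
injects into two rows & parity of isotropic intersections for $k\leq7$; a constant projector for $k=8$ & \ref{sec:tworows}\\
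lies in one row & a vector field is degenerated to a torus eigenvector & \ref{sec:onerow}\\\bottomrule
\end{tabular}
\caption{The three cases at size $14$. A cross is a row together with a column.}
\label{tab:mechanisms}
\end{table}

The framework is Sheshadri's. The spaces $K$ and $E$, Proposition~\ref{prop:quadratic}, and the statements of Lemmas~\ref{lem:delta} and~\ref{lem:ten} come from~\cite{Sh}. So do the plan of finding a constant isotropic subspace when $k=8$, the use of the ten lines in Lemma~\ref{lem:kernel}, and the outline of the contradictions for the cross. Lemma~\ref{lem:cubic} is a pointwise form of his resolvent computation; a pointwise statement for $n\geq5$ is in~\cite[Lemma~5]{Hofmann}. The regularity argument goes back to~\cite{vzG,ABV}. Applying K\"onig's theorem to leading entries is Meshulam's idea~\cite{Meshulam}, used for permanents in~\cite{GMS,Hofmann}. We prove again everything we need from these papers.

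The savings come from three changes. We use projections of $K$ instead of containments, which removes the classification. For two rows, Lemma~\ref{lem:kernel} treats all dimensions together, and no syzygy computations, Clifford algebras or factorizations on hyperplanes are needed. For one row, we keep the whole cubic identity instead of its derivative, and we apply the torus to that identity instead of to $K$. This removes the remaining certificates.

Section~\ref{sec:foundations} contains the upper bound and the two identities. Section~\ref{sec:positions} finds the three positions, and Sections~\ref{sec:cross}, \ref{sec:tworows} and~\ref{sec:onerow} rule them out.

\section{The upper bound and the endpoint identities}\label{sec:foundations}
The upper bound holds over $\mathbb Z$, and a representation remains one over any larger field. We may therefore work over an algebraically closed field $\F$ with $2\neq0$. Let $V$ be the space of $4\times4$ matrices $x=(x_{ij})$, with rows $x_1,\dots,x_4$ and matrix units $e_{ij}$, and put $f=\per_4$. A property holds at a \emph{general} point if it holds on a dense Zariski open set. A subspace is \emph{isotropic} for a quadratic form if the form vanishes on it.

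\subsection{The upper bound}\label{sec:upper}
Grenet's graph has the subsets of $\{1,2,3,4\}$ as vertices, and an edge $S\to S\cup\{j\}$ labelled $x_{|S|+1,j}$ for each $j\notin S$. Let $D$ be the labelled adjacency matrix on the fourteen nonempty proper subsets. Collect the labels leaving $\emptyset$ in a row $b$, and those entering the full set in a column $c$. Since $D$ is nilpotent,
\[
 \det\begin{pmatrix}0&-b\\c&I-D\end{pmatrix}=\sum_{j\geq0}bD^jc .
\]
This is the sum of the weights of all maximal chains of subsets, which is $f$. Hence $\dc(f)\leq15$.

\subsection{Products of rows}\label{sec:rows}
We use the standard description of permanents by the graded commutative algebra
\[
 R=\F[e_1,e_2,e_3,e_4]/(e_1^2,e_2^2,e_3^2,e_4^2).
\]
Identify $R_1$ with $\F^4$, and $R_4$ with $\F$ by $e_1e_2e_3e_4=1$. Multiplication $R_j\times R_{4-j}\to\F$ is a perfect pairing. The coefficients of a product of $j$ rows are their $j\times j$ subpermanents. Thus $f(x)=x_1x_2x_3x_4$, and $x$ lies in the singular locus $\Sing(f)$ exactly when any three of its rows have product zero. Permuting and rescaling the $e_j$ are automorphisms of $R$.

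Call $v\in R_1$ \emph{wide} if it has at least three nonzero coordinates. In a subspace of dimension at least three, a general vector is wide.

\begin{lemma}\label{lem:ann}
Let $0\neq v\in R_1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The space $\{u\in R_1:uv=0\}$ has dimension at most one, and is zero if $v$ is wide. If $v_2v_3v_4\neq0$, then $e_1uv=0$ implies $u\in\F e_1$.
\item Let $X\subseteq R_1$ have dimension at least three. If $\eta\in R_2$ and $\eta X=0$, then $\eta=0$. Equivalently, $XR_1$ spans $R_2$.
\item If the codimensions of $X_1,X_2,X_3\subseteq R_1$ sum to at most two, then $vX_1X_2X_3\neq0$. The cubic $(p,q,r)\mapsto vpqr$ vanishes on no hyperplane of $R_1^{\oplus3}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Say $v_1\neq0$. Then $uv=0$ gives $u_j=-u_1v_j/v_1$ for $j\neq1$, and hence $2u_1v_iv_j=0$ for distinct $i,j\neq1$. This proves the first assertion. For the second, apply the first after deleting the $e_1$ terms of $u$ and $v$.

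(b) The symmetric form $(p,q)\mapsto\eta pq$ has zero diagonal and rank at most one, so it is zero.

(c) After reordering, $X_3=R_1$, $\dim X_2\geq3$ and $\dim X_1\geq2$. If the product were zero, (b) would give $vX_1=0$, against (a). The last assertion follows because a linear factor of a trilinear form involves only one of its three arguments.
\end{proof}

Let $B(u,v)$ be the symmetric matrix with entries $uve_ie_j$, so that $uvpq=p^TB(u,v)q$. Put $\Delta=\det B$. By Lemma~\ref{lem:ann}(b), $\rk B(u,v)\geq2$ whenever $uv\neq0$. We write $\mathbf1=(1,1,1,1)$.

\begin{lemma}\label{lem:delta}
We have
\begin{equation}\label{eq:delta}
 \Delta(u,v)=-4\sum_{i\neq l}v_i^2u_l^2\prod_{j\neq i,l}u_jv_j .
\end{equation}
This polynomial of degree eight is irreducible. So is the quartic $\Delta(u,\cdot)$ for each fixed $u$ with no zero coordinate.
\end{lemma}
\begin{proof}
Put $P_1=B_{12}B_{34}$, $P_2=B_{13}B_{24}$ and $P_3=B_{14}B_{23}$. Then $\Delta=\sum P_i^2-2\sum_{i<j}P_iP_j$. This is homogeneous of degree two in each pair $(u_j,v_j)$, so it is enough to check~\eqref{eq:delta} at $u=\mathbf1$. There the $P_i$ are the pairwise sums of $r_1=v_1v_2+v_3v_4$, $r_2=v_1v_3+v_2v_4$ and $r_3=v_1v_4+v_2v_3$. Hence $\Delta(\mathbf1,v)=-4g$, where
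\[
 g=r_1r_2+r_1r_3+r_2r_3=v_1v_2v_3v_4\Bigl(\sum_iv_i\sum_lv_l^{-1}-4\Bigr).
\]
This is~\eqref{eq:delta}.

Consider the surface $g=0$ in $\PP^3$. At a singular point with no zero coordinate, both sums are nonzero and $v_j^2\sum v_l^{-1}=\sum v_i$ for every $j$. There are finitely many such points. Each coordinate plane cuts the surface in four distinct lines, such as $v_1v_2v_3(v_1+v_2+v_3)=0$, and so it too contains only finitely many singular points. A factorization of $g$ would make the surface singular along a curve. Thus $g$ is irreducible, and rescaling gives the claim about $\Delta(u,\cdot)$.

Factors of $\Delta$ are homogeneous in each pair $(u_j,v_j)$. In a factorization, one factor becomes constant at $u=\mathbf1$ and is therefore a monomial in $u$. By~\eqref{eq:delta}, no $u_i$ divides $\Delta$.
\end{proof}

\begin{lemma}\label{lem:ten}
Let $p$ have no zero coordinate, and let $\rk B(p,v)\leq2$. Up to a permutation of the coordinates, $v$ is a multiple of $(-p_1,p_2,p_3,p_4)$ or of $(p_1,-p_2,0,0)$. Thus $v$ lies on one of ten lines.
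\end{lemma}
\begin{proof}
Rescale so that $p=\mathbf1$. The principal minor of $B(\mathbf1,v)$ that omits $i$ is
\begin{equation}\label{eq:minor}
 2\prod_{j\neq i}(v_i+v_j).
\end{equation}
So the graph of pairs with $v_i+v_j=0$ has no isolated vertex. It contains a star with three edges or a perfect matching. A star gives the first form. A matching gives $v=(s,-s,t,-t)$, and then $0=\Delta(\mathbf1,v)=16s^2t^2$ gives the second.
\end{proof}

\subsection{Regularity and the normal form}\label{sec:normal}
A small representation can be enlarged by an identity block. For the lower bound we therefore assume from now on that $A$ is a representation of $f$ of size exactly $14$, and we seek a contradiction.

\begin{lemma}\label{lem:regular}
$\rk A(x)\geq13$ for every $x\in V$.
\end{lemma}
\begin{proof}
Matrices of corank at least two form a variety of codimension four. Its preimage under $A$ is thus empty or of dimension at least $12$. By the chain rule the preimage lies in $\Sing(f)$, so it suffices to show $\dim\Sing(f)\leq11$.

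If a singular point has two rows $u,v$ with $uv\neq0$, its other rows lie in $\ker B(u,v)$. This kernel is zero when $\Delta\neq0$, and has dimension at most two otherwise. Such points form a set of dimension at most $7+2+2$. The matrices in which any two rows have product zero form a set of dimension at most $4+3$, by Lemma~\ref{lem:ann}(a).
\end{proof}

In particular $A(0)$ has rank $13$. Constant row and column operations that preserve the determinant bring $A$ to the form
\[
 A=\begin{pmatrix}a&-b\\c&I_{13}-D\end{pmatrix},
\]
with $a,b,c,D$ linear in $x$. As power series, $f=\det(I-D)\,(a+\sum_{j\geq0}bD^jc)$. Since $f$ is homogeneous of degree four, $a=0$ and
\begin{equation}\label{eq:normal}
 bc=0,\qquad bDc=0,\qquad bD^2c=f,\qquad f=\det(I-D)\,b(I-D)^{-1}c .
\end{equation}

\subsection{The quadratic identity}\label{sec:quadratic}
Let $W$ be the space of pairs $(b_0,c_0)$ consisting of a row and a column of length $13$. It carries the nondegenerate quadratic form $Q(b_0,c_0)=b_0c_0$, with polar form $\langle w,w'\rangle=Q(w+w')-Q(w)-Q(w')$. Define
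\[
 \Phi(y)=(b(y),c(y)),\qquad M_z(b_0,c_0)=(b_0D(z),D(z)c_0).
\]
The \emph{endpoint kernel} is $K=\ker\Phi\subseteq V$, and $k=\dim K$. Because $bc=0$, the image $U$ of $\Phi$ is isotropic. So $Q$ induces a nondegenerate form on $E=U^\perp/U$, and
\[
 \dim E=26-2(16-k)=2k-6 .
\]
In particular $k\geq3$, and isotropic subspaces of $E$ have dimension at most $k-3$.

Define a cubic $F_z$ and a quadratic form $H_z$ on $V$ by
\[
 f(y+tz)=f(y)+tF_z(y)+t^2H_z(y)+t^3F_y(z)+t^4f(z).
\]
Thus $H_z(y)=\sum_{i<j}y_iy_jz_lz_m$, where $l,m$ index the other two rows. Equivalently, $H_z(y)$ is the sum of the $2\times2$ subpermanents of $z$, each multiplied by the complementary subpermanent of $y$.

\begin{proposition}\label{prop:quadratic}
We have $K\subseteq\Sing(f)$. The formula $\eps(z,y)=M_z\Phi(y)+U$ defines a bilinear map $\eps:K\times V\to E$, and
\begin{equation}\label{eq:quadratic}
 Q(\eps(z,y))=H_z(y).
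\end{equation}
In particular $\rk H_z\leq2k-6$ for all $z\in K$.
\end{proposition}
\begin{proof}
Let $z\in K$. Evaluating $bDc=0$ at $y+z$ gives $b(y)D(z)c(y)=0$. Its polarization in $y$ is $\langle M_z\Phi(y),\Phi(y')\rangle=0$, so $M_z\Phi(y)\in U^\perp$. Next,
\[
 f(y+tz)=b(y)\bigl(D(y)+tD(z)\bigr)^2c(y).
\]
There is no term in $t^3$ or $t^4$, so $z$ is singular. The coefficient of $t^2$ is $Q(M_z\Phi(y))$.
\end{proof}

\subsection{The cubic identity}\label{sec:cubic}
\begin{lemma}\label{lem:cubic}
Let $z\in K$ satisfy $H_z=0$, and let $y,y'\in V$ satisfy $M_z\Phi(y)=\Phi(y')$. Then
\[
 F_z(y+ty')=F_z(y)\qquad\text{for all }t\in\F .
\]
If $y'=0$, then $F_z(y)=0$.
\end{lemma}
\begin{proof}
Since $A(tz)=\diag(0,I-tD(z))$, Lemma~\ref{lem:regular} shows that the polynomial $\det(I-tD(z))$ has no root. Hence it equals $1$. Put $G=(I-tD(z))^{-1}$. The last identity of~\eqref{eq:normal} at the point $tz+sx$, expanded in $s$, reads
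\[
 s^3tF_z(x)+s^4f(x)=(1+O(s))\bigl(s^2\,b(x)Gc(x)+s^3\,b(x)GD(x)Gc(x)+O(s^4)\bigr).
\]
So $b(x)Gc(x)=0$ and $tF_z(x)=b(x)GD(x)Gc(x)$. Take $x=y-ty'$. The hypothesis gives $b(x)G=b(y)$ and $Gc(x)=c(y)$, and therefore
\[
 tF_z(y-ty')=b(y)D(y-ty')c(y)=-t\,b(y)D(y')c(y).
\]
Cancelling $t$ from this polynomial identity proves both claims.
\end{proof}

\section{Three positions for the kernel}\label{sec:positions}
We are free to permute the rows and columns of $x$ and to transpose it, since these operations preserve $f$. A \emph{line} of a matrix is a row or a column. We say that $K$ \emph{injects} into a set of cells if the projection of $K$ onto those coordinates is injective.

\begin{proposition}\label{prop:positions}
Up to these symmetries, one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $K$ injects into the union of row $1$ and column $1$, but into no two parallel lines.
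\item $K$ injects into rows $1$ and $2$, and $k\geq5$.
\item $K$ is contained in row $1$, and $k\in\{3,4\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Order the cells lexicographically, and let $S$ be the set of cells that occur as the first nonzero entry of an element of $K$. Then $K$ injects into $S$.

Suppose that all $r\times r$ subpermanents vanish on $K$. We claim that $S$ has no $r$ cells in distinct rows and columns. Otherwise choose elements of $K$ that begin at these cells. Multiply entry $(i,j)$ by $t^{4i+j}$, which is a scaling of rows and columns, and then divide each matrix by its first nonzero entry. The sum of the resulting matrices is polynomial in $t$, and its $r\times r$ subpermanents vanish for $t\neq0$. At $t=0$ it is the sum of the $r$ matrix units, which has a subpermanent equal to $1$. This proves the claim. K\"onig's theorem says that a set with no $r$ cells in distinct rows and columns is covered by $r-1$ lines. So $K$ injects into $r-1$ lines.

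Since $K\subseteq\Sing(f)$, we can always take $r=3$. For $k\geq5$ this gives (i) or (ii).

Let $k\leq4$, so that $\rk H_z\leq2$ on $K$. If $z\in K$ had a nonzero $2\times2$ subpermanent, $H_z$ would restrict on the complementary block to a nonzero multiple of $\per_2$, which has rank four. So we can take $r=2$, and $K$ injects into one line, say row $1$. As $k\geq3$, the first row $z_1$ of a general $z\in K$ is wide. From $z_1z_i=0$ and Lemma~\ref{lem:ann}(a), the other rows are zero.
\end{proof}

\section{Kernels over a cross}\label{sec:cross}
This section excludes case (i). Call a matrix \emph{inner} if its first row and column are zero, and put $X=\Span(e_2,e_3,e_4)$. The \emph{arms} of $z\in K$ are
\[
 u=z_1-z_{11}e_1\in X,\qquad d=(d_2,d_3,d_4)=(z_{21},z_{31},z_{41}).
\]

\subsection{The rank bound is tight}
Suppose that $z_{11}=0$, or that $z$ is supported on the cross. Then the subpermanent of $z$ in rows $1,i$ and columns $1,j$ is $d_iu_j$, so
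\begin{equation}\label{eq:crossH}
 H_z(y)=e_1u\,(d_2y_3y_4+d_3y_2y_4+d_4y_2y_3)\qquad\text{for inner }y .
\end{equation}
The polar form of~\eqref{eq:crossH} has matrix $C(d)\otimes C(u)$, where
\[
 C(d)=\begin{pmatrix}0&d_4&d_3\\d_4&0&d_2\\d_3&d_2&0\end{pmatrix}.
\]
If $d$ has exactly $n\geq2$ nonzero coordinates, then $C(d)$ has rank $n$.

Let $K^\circ=\{z\in K:z_{11}=0\}$. Let $m$ and $n$ count the coordinates of $u$ and of $d$ that are not identically zero on $K^\circ$. Then $K$ injects into these $m+n$ cells together with $(1,1)$. Hence $k\leq1+m+n$. Also $m,n\geq2$, since otherwise two parallel lines would cover these cells. At a general point of $K^\circ$, Proposition~\ref{prop:quadratic} gives
\[
 mn\leq2k-6\leq2m+2n-4,\qquad\text{so}\qquad(m-2)(n-2)\leq0 .
\]
Therefore equality holds throughout. After a symmetry, $n=2$ and $d_4=0$ on $K^\circ$. The $1+m+n$ chosen entries are coordinates on $K$.

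A linear map into $E$ along which $Q$ pulls back to a form of rank $\dim E$ is surjective, so its kernel is the radical of that form. Thus, for general $z\in K^\circ$ and inner $y$,
\begin{equation}\label{eq:tight}
 \eps(z,y)=0\iff y\text{ lies in the radical of~\eqref{eq:crossH}}.
\end{equation}

\subsection{Arms of lengths two and two}
Suppose $m=2$, say $u_4=0$ on $K^\circ$. Let $Y$ be the space of matrices supported in rows $2,3$ and columns $2,3$. A matrix $y\in Y$ lies in the radical of~\eqref{eq:crossH} exactly when
\[
 \tau(z,y)=d_2u_2y_{33}+d_2u_3y_{32}+d_3u_2y_{23}+d_3u_3y_{22}
\]
is zero. This cubic on $K^\circ\times Y$ is irreducible, being linear in $y$ with coprime coefficients. By~\eqref{eq:tight} it divides the components of $\eps$ on $K^\circ\times Y$. They have degree two, so they vanish. Then~\eqref{eq:tight} makes $\tau$ identically zero, which is false.

\subsection{Arms of lengths three and two}
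Now let $m=3$, so that $k=\dim E=6$.

\paragraph{The kernel is a coordinate space.}
For $x\in X$ and $z\in K^\circ$, \eqref{eq:tight} gives
\begin{equation}\label{eq:radical}
 \eps\bigl(z,(0,d_2x,-d_3x,0)\bigr)=0,
\end{equation}
where the second argument is listed by rows. This argument is therefore in the radical of $H_z$ on all of $V$. Pairing it with row $4$ gives $ux(d_2z_3-d_3z_2)=0$. By Lemma~\ref{lem:ann}(b) and (a), $d_2z_3=d_3z_2$ on $K^\circ$. Since $d_2,d_3$ are independent linear forms, $z_2=d_2w$ and $z_3=d_3w$ for a constant $w\in R_1$ with $w_1=1$. Singularity of $z$ gives $Xw^2=0$. So $w^2=0$, which forces $w=e_1$.

Thus $K$ contains matrices whose first three rows are $0,se_1,te_1$, for any $s,t$. Add one of them to a general $z\in K$. We get $z_1(z_2+se_1)(z_3+te_1)=0$, so $z_2,z_3\in\F e_1$ by Lemma~\ref{lem:ann}(a). Then $z_1z_2z_4=0$ gives $z_4\in\F e_1$. So $K$ is supported on the cross, and~\eqref{eq:crossH} holds on all of $K$. Its rank cannot be nine, so $d_4=0$ on $K$. Hence $K$ is spanned by row $1$, $e_{21}$ and $e_{31}$.

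\paragraph{The map $\eps(e_{11},\cdot)$ kills inner matrices.}
The proof of~\eqref{eq:tight} now applies to general $z\in K$, so~\eqref{eq:radical} holds on $K$. Its part of degree one in $d$ says that $\eps(z,y')=0$ when $z$ lies in row $1$ and $y'$ is an inner matrix in rows $2,3$.

Let $y$ be an inner matrix in row $4$, with $y_4$ wide. By~\eqref{eq:quadratic}, the image of $\eps(\cdot,y)$ is isotropic, so it has dimension at most three. Hence $\eps(z,y)=0$ for some $z\neq0$ in row $1$. Let $u$ be its arm. For inner $y'$ in row $3$ we have $\eps(z,y+y')=0$, and so
\[
 e_1uy_3'y_4=H_{z+e_{21}}(y+y')=H_{e_{21}}(y+y')=0 .
\]
Thus $e_1uy_4=0$, and $u=0$ by Lemma~\ref{lem:ann}(a). So $z$ is a multiple of $e_{11}$. By linearity, $\eps(e_{11},y)=0$ for every inner $y$.

\paragraph{The contradiction.}
The inner matrices and $e_{41}$ span a complement of $K$. For inner $y$ we can therefore write $M_{e_{11}}\Phi(y)=\Phi(Sy+\lambda(y)e_{41})$, where $S$ is a linear operator on inner matrices and $\lambda$ is a linear form. We have $H_{e_{11}}=0$, and $F_{e_{11}}$ is the permanent of the inner block. Lemma~\ref{lem:cubic} gives
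\begin{equation}\label{eq:per3}
 \per_3(y+tSy)=\per_3(y).
\end{equation}
The coefficient of $t$ is $\sum S_{ij,i'j'}\,y_{i'j'}\,\partial_{ij}\per_3=0$. Sort its terms by their degrees in the rows and columns. A term with $i'\neq i$ and $j'\neq j$ is alone in its multidegree, so its coefficient is zero. For fixed $i'\neq i$, the three terms with $j'=j$ make up one multidegree. Their coefficients must have zero pairwise sums, so they vanish. The same holds with rows and columns exchanged.

Hence $S$ is diagonal. Then~\eqref{eq:per3} says that $\prod(1+tS_{ij,ij})=1$ along each permutation, so $S=0$. By the last part of Lemma~\ref{lem:cubic}, $\per_3$ vanishes on $\ker\lambda$. This contradicts Lemma~\ref{lem:ann}(c) with $v=e_1$.

\section{Kernels over two rows}\label{sec:tworows}
This section excludes case (ii). Identify $z\in K$ with the pair $(u,v)$ of its first two rows. Put $\alpha(z,p)=\eps(z,(0,0,p,0))$ and $\beta(z,q)=\eps(z,(0,0,0,q))$. Whatever the last two rows of $z$ are, $H_z(0,0,p,q)=uvpq$. Therefore
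\begin{equation}\label{eq:frames}
 Q(\alpha(z,p))=Q(\beta(z,q))=0,\qquad\langle\alpha(z,p),\beta(z,q)\rangle=uvpq .
\end{equation}
Let $K_1=\{u:(u,0)\in K\}$ and $K_2=\{v:(0,v)\in K\}$. Write $\alpha_i,\beta_i$ for the restrictions of $\alpha,\beta$ to $K_i\times R_1$. If $u\in K_1$, and $z\in K$ is any element with second row $v$, polarizing~\eqref{eq:frames} gives
\begin{equation}\label{eq:polar}
 uvpq=\langle\alpha_1(u,p),\beta(z,q)\rangle+\langle\alpha(z,p),\beta_1(u,q)\rangle .
\end{equation}

\subsection{Each map almost vanishes on one row}
\begin{lemma}\label{lem:kernel}
There is an $i\in\{1,2\}$ such that $\dim\ker\alpha_i(\cdot,p)\geq3$ for every $p$. The same holds for $\beta$, with its own index.
\end{lemma}
\begin{proof}
The image of $\alpha(\cdot,p)$ is isotropic, so its kernel $N_p\subseteq K$ has dimension at least $k-(k-3)=3$. By~\eqref{eq:frames},
\begin{equation}\label{eq:Np}
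 uvp=0\qquad\text{for all }(u,v)\in N_p .
\end{equation}
Suppose the lemma fails. Then for general $p$ the kernels of both maps $\alpha_i(\cdot,p)$ have dimension at most two. So the projections $N'$ and $N''$ of $N_p$ to the two rows are nonzero. By~\eqref{eq:Np}, the irreducible quartic $\Delta(p,\cdot)$ vanishes on both of them, and hence both have dimension at most two.

It follows that $N_p$ is either $N'\oplus N''$, or a hyperplane in it whose equation involves both $u$ and $v$. Such an equation divides no nonzero bilinear form. In either case $pN'N''=0$. One of the projections has dimension two, say $N'$. Then $\rk B(p,v)\leq2$ for all $v\in N''$, so $N''$ is one of the ten lines $\F v$ of Lemma~\ref{lem:ten}. By dimension, $N'=\ker B(p,v)$ and $N_p=N'\oplus N''$.

One of these finitely many alternatives occurs for a dense set of $p$. Up to symmetry there are two.

If $v=(-p_1,p_2,p_3,p_4)$, then $pv=(p_2e_2+p_3e_3+p_4e_4)^2$. So $N'$ is the plane in $X=\Span(e_2,e_3,e_4)$ given by
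\[
 u_2p_3p_4+u_3p_2p_4+u_4p_2p_3=0 .
\]
These planes span $X$, so $X\subseteq K_1$. On $X\times R_1$ the bilinear map $\alpha_1$ vanishes along this irreducible cubic, and hence identically. This contradicts our assumption.

If $v=(p_1,-p_2,0,0)$, then $N'$ contains $(p_1,p_2,0,0)$. So
\[
 \alpha_1(p_1e_1+p_2e_2,p)=0,\qquad\alpha_2(p_1e_1-p_2e_2,p)=0
\]
identically in $p$. The coefficients of $p_1p_3$ and $p_2p_3$ show that $N_{e_3}$ contains $(e_1,0)$ and $(0,e_2)$. Their sum violates~\eqref{eq:Np}.
\end{proof}

For the index $i$ of the lemma, $\dim K_i\geq3$, and the maps $\alpha_i(\cdot,p)$ form a linear space of maps of rank at most one. They have a common kernel or a common image, because two maps of rank one that differ in both have a sum of rank two. So one of the following holds, and likewise for $\beta$:
\begin{enumerate}[label=(\Alph*)]
\item $\alpha_i$ vanishes on $X\times R_1$ for some three dimensional $X\subseteq K_i$;
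\item $K_i=R_1$ and $\alpha_i=\ell\,w_0$, for a nonzero bilinear form $\ell$ and a nonzero $w_0\in E$.
\end{enumerate}

The indices for $\alpha$ and $\beta$ are different. Indeed, suppose both are $1$, and fix $z\in K$ with $v\neq0$, as we may since $k\geq5$. If $\dim K_1=3$, the right side of~\eqref{eq:polar} is zero. If $K_1=R_1$, then by (A) or (B) each of its two terms is killed by one linear condition on one of $u,p,q$. Both conclusions contradict Lemma~\ref{lem:ann}(c). The case of index $2$ is symmetric.

So we may assume that $\alpha$ has index $1$ and $\beta$ has index $2$. In particular $K_1$ and $K_2$ both have dimension at least three.

\subsection{Dimension at most seven}
We use a classical fact~\cite[Lecture~22]{Harris}, \cite{Mumford}. In a nondegenerate quadratic space of dimension $2n$, if $L$ and $L'$ are isotropic subspaces of dimension $n$ and $L$ moves in a connected algebraic family, then the parity of $\dim(L\cap L')$ does not change.

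If $k\leq7$, one of $K_1,K_2$ has dimension three. Exchanging both $u,v$ and $\alpha,\beta$ if necessary, let it be $K_1$. Then $\alpha_1=0$. So $\alpha(z,p)=\bar\alpha(v,p)$ depends only on the second row $v$ of $z$, which ranges over a space $\bar K\supseteq K_2$ of dimension $k-3$. Now~\eqref{eq:polar} reads
\[
 uvpq=\langle\bar\alpha(v,p),\beta_1(u,q)\rangle\qquad(u\in K_1,\ v\in\bar K).
\]
If $\bar\alpha(v,p)=0$, then $vp=0$ by Lemma~\ref{lem:ann}(b). So $\bar\alpha(v,\cdot)$ is injective for wide $v$. In the same way $\beta_1(u,\cdot)$ is injective for wide $u$. Their images $L_v$ and $L'_u$ are isotropic of dimension four. This forces $k=7$, $\dim E=8$ and $\bar K=R_1$. As $L'_u$ is its own orthogonal complement,
\[
 \dim(L_v\cap L'_u)=4-\rk B(u,v).
\]

Fix a wide $u\in K_1$. The wide vectors $v$ form an irreducible set, so $\rk B(u,v)$ has constant parity on it. By~\eqref{eq:delta}, rank four occurs. But rank three occurs too. After permuting and rescaling coordinates, $u$ is one of the vectors $\mathbf1$ and $(1,1,-2,0)$. Let $v$ be the other. Then $\Delta(u,v)=0$, while the minor~\eqref{eq:minor} with $i=4$ equals $-4$. This excludes $k\leq7$.

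\subsection{Dimension eight}
Here $K=R_1\oplus R_1$ and $\dim E=10$.

\begin{lemma}\label{lem:constant}
All values of $\alpha$ lie in one isotropic subspace $L\subseteq E$ of dimension five.
\end{lemma}
\begin{proof}
Choose coordinates with $\langle w,w'\rangle=w^Tw'$. The maps $\alpha(z,\cdot)$ and $\beta(z,\cdot)$ are $10\times4$ matrices $G_1,G_2$, linear in $z$, with $G_1^TG_1=G_2^TG_2=0$ and $G_1^TG_2=B$. Define two matrices of forms of degree eight by
\[
 Y=G_1\adj(B)G_2^T,\qquad w^T\Omega w'=\det(G_1,G_2,w,w').
\]

Consider a point with $\Delta\neq0$. The orthogonal complement of $\im G_1\oplus\im G_2$ is a nondegenerate plane. Choose a basis $n,n'$ of it consisting of isotropic vectors with $n^Tn'=1$. The projectors onto the four summands of $E=\im G_1\oplus\im G_2\oplus\F n\oplus\F n'$ are
\[
 Y/\Delta,\qquad Y^T/\Delta,\qquad nn'^T,\qquad n'n^T .
\]
The skew matrix $\Omega$ kills the first two summands. So $\Omega=\delta(nn'^T-n'n^T)$, where $\delta=\det(G_1,G_2,n',n)$. Taking the Gram determinant gives $\delta^2=-\Delta^2$. Fix $\iota\in\F$ with $\iota^2=-1$, and label $n,n'$ so that $\iota\delta=\Delta$. Then the polynomial matrix
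\[
 Z=\tfrac12(\Delta I-Y-Y^T+\iota\Omega)
\]
equals $\Delta nn'^T$ at this point. Hence $\rk Z\leq1$ everywhere.

Now consider a point with $\Delta=0$. There $\rk Y\leq1$ as well, and $w^TYw=-w^TZw$ for all $w$. Both sides are products of two linear forms in $w$. Unique factorization gives $Y=-Z$ or $Y=-Z^T$. Since $\Delta$ is irreducible, one of these equations holds on the whole hypersurface. So $\Delta$ divides $Y+Z$ or $Y+Z^T$.

The quotient has degree zero, so it is a constant matrix. Wherever $\Delta\neq0$, it is a projector onto $\im G_1\oplus\F n$ or onto $\im G_1\oplus\F n'$. Its image is the required $L$.
\end{proof}

With $z=(0,v)$, equation~\eqref{eq:polar} becomes
\begin{equation}\label{eq:eight}
 uvpq=\langle\alpha_1(u,p),\beta_2(v,q)\rangle+\langle\alpha_2(v,p),\beta_1(u,q)\rangle .
\end{equation}

In case (A), restrict $u$ to $X$, so that the first term vanishes. View both sides as pairings between $v\otimes p\in R_1\otimes R_1$ and $u\otimes q\in X\otimes R_1$. By Lemma~\ref{lem:ann}(b), the left side has rank $\dim R_2=6$. The right side has rank at most $\dim L=5$, a contradiction.

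In case (B) we have $w_0\in L$, and~\eqref{eq:frames} with $v=0$ gives $\langle w_0,\beta_1(u,q)\rangle=0$. So the condition $\beta_1(u,q)\perp L$ amounts to four bilinear equations. They define a subset of $\PP^3\times\PP^3$ of dimension at least two. At a point $(u,q)$ of this subset, \eqref{eq:eight} shows that $uqp=0$ whenever $\ell(u,p)=0$. Hence $uq=0$ by Lemma~\ref{lem:ann}(b). But by Lemma~\ref{lem:ann}(a), the equation $uq=0$ confines $u$ to six lines in $\PP^3$ and determines $q$ from $u$. Its solution set has dimension at most one. This contradiction finishes case (ii).

\section{Kernels in one row}\label{sec:onerow}
It remains to exclude case (iii). In this section we write $x=z+y$, where $z=(z_1,z_2,z_3,z_4)$ is the first row and $y$ consists of the three lower rows $p,q,r$. Then $H_z=0$, and $F_z(y)=f(x)=zpqr$. Lemma~\ref{lem:cubic} will produce a vector field along which $f$ is constant on a hypersurface. We first show that such a field must vanish there.

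\subsection{A rigidity theorem}
\begin{theorem}\label{thm:rigid}
Let $\ell\neq0$ be a linear form in $z$ or a bilinear form in $(z,y)$. Let $\xi$ be a $4\times4$ matrix of bilinear forms in $(z,y)$ whose first row is zero. If $\ell$ divides $f(x+t\xi)-f(x)$ in $\F[x,t]$, then $\ell$ divides every entry of $\xi$.
\end{theorem}
\begin{proof}
The torus of scalings $x_{ij}\mapsto\rho_i\kappa_jx_{ij}$ multiplies $f$ by a character. It acts on forms $\ell$, and on vector fields by $(g\xi)(x)=g\,\xi(g^{-1}x)$. Fix the degree of $\ell$. The pairs consisting of $\ell$ and a nonzero class of $\xi$ modulo $\ell$, each up to a scalar, form a projective bundle over a projective space. The coefficient of $t^j$ in $f(x+t\xi)$ is homogeneous in $\xi$, and its class modulo $\ell$ depends only on that of $\xi$. So the counterexamples form a closed invariant subset of the bundle.

A torus acting on a nonempty projective variety has a fixed point~\cite[Theorem~10.4]{Borel}, and eigenvectors of a torus lift from quotients. It therefore suffices to prove the theorem when $\ell$ and $\xi$ are eigenvectors. This means, for $\xi$, that the character
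\[
 \chi=\rho_1\rho_m\kappa_l\kappa_n/(\rho_i\kappa_j)
\]
is the same for every monomial $z_ly_{mn}$ of every entry $\xi_{ij}$. There are two cases.

\medskip\noindent\emph{Case 1: $\chi$ has a negative exponent.}
Then either $\xi$ is supported in row $i$ and involves only rows $1$ and $m$, or it is supported in column $j$ and involves only columns $l$ and $n$. Regard $\xi$ as a vector of length four. Name the three lines of $x$ parallel to its support $u,v,w$, so that $\xi$ does not involve $w$. The hypothesis becomes
\[
 w^TB(u,v)\xi=\ell\,\Psi
\]
for some form $\Psi$. The left side is linear in $w$, and the eigenvector $\ell$ is homogeneous in $w$ of degree zero or one.

If $\ell$ does not involve $w$, it divides $B\xi$, and hence $\Delta\xi$. Since $\Delta$ is irreducible of degree eight, $\ell$ divides $\xi$.

Otherwise $\ell=w^T\ell'$, and neither $\ell'$ nor $\Psi$ involves $w$. Then $B\xi=\Psi\ell'$, so $\Delta\xi=\Psi\adj(B)\ell'$. Here $\deg\Psi\leq4$, and the entries of $\adj(B)\ell'$ have degree at most seven. The prime $\Delta$ divides such a product only if it is zero. So $\xi=0$.

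\medskip\noindent\emph{Case 2: $\chi$ has no negative exponent.}
After permuting columns, $\chi=\rho_1\kappa_1$. Then
\[
 \xi_{ij}=\lambda_{ij}z_1y_{ij}+\mu_{ij}z_jy_{i1},\qquad\mu_{i1}=0,
\]
with constant $\lambda_{ij},\mu_{ij}$. So the lower rows of $\xi$ are $S_2p$, $S_3q$, $S_4r$, where $S_i=S_i(z)$ is triangular with diagonal entries $\lambda_{ij}z_1$. Put $m_i=\sum_j\mu_{ij}z_je_j$, an element of $X=\Span(e_2,e_3,e_4)$.

The eigenvector $\ell$ involves at most one lower row, say $p$. It has no repeated factor, so it suffices to show that $\xi$ vanishes at a general point of each component of $\{\ell=0\}$. Fix such a point, with first two rows $z$ and $p_0$. Since $\Delta$ is coprime to $\ell$, the matrix $B(z,p_0)$ is invertible. The space $N=\{p:\ell(z,p)=0\}$ contains $p_0$ and has dimension at least three. For $p\in N$ and all $q,r,t$,
\begin{equation}\label{eq:finite}
 z(p+tS_2p)(q+tS_3q)(r+tS_4r)=zpqr .
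\end{equation}
Take $p=p_0$, and compare the determinants of the two sides as bilinear forms in $q,r$. The polynomials $\det(I+tS_3)$ and $\det(I+tS_4)$ divide a nonzero constant. So $S_3$ and $S_4$ have zero diagonal, which means $S_3q=q_1m_3$ and $S_4r=r_1m_4$. The coefficient of $t$ in~\eqref{eq:finite} is now
\begin{equation}\label{eq:first}
 z\bigl((S_2p)qr+q_1\,pm_3r+r_1\,pqm_4\bigr)=0\qquad(p\in N).
\end{equation}

Suppose $z_1\neq0$, and let $p\in N\cap X$, so that $S_2p\in X$. Taking $q,r\in X$ in~\eqref{eq:first} gives $z_1e_1(S_2p)qr=0$, and so $S_2p=0$. Taking $q=e_1$ and $r\in X$ then gives $z_1e_1pm_3r=0$, and so $pm_3=0$. Since $\dim(N\cap X)\geq2$, Lemma~\ref{lem:ann}(a) gives $m_3=0$. Likewise $m_4=0$. Now~\eqref{eq:first} says that $z\,S_2p_0=0$. Hence $S_2p_0\in\ker B(z,p_0)=0$, and $\xi$ vanishes at our point.

Suppose $z_1=0$. Then the component is the hyperplane $z_1=0$. So $z$ is wide, $N=R_1$, and $S_2p=p_1m_2$. Taking $q=r=e_1$ in~\eqref{eq:first} gives $e_1z(m_3+m_4)=0$, and Lemma~\ref{lem:ann}(a) gives $m_3+m_4=0$. By symmetry all pairwise sums of $m_2,m_3,m_4$ vanish. So every $m_i$ is zero, and again $\xi$ vanishes.
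\end{proof}

\subsection{The row and its hyperplanes}
Suppose $k=4$. Then $E$ is a plane, on which $Q$ is the product of two coordinates. Since $Q(\eps(z,y))=H_z(y)=0$, one coordinate of $\eps$ vanishes identically. So there is a nonzero bilinear form $\ell$ such that $\ell(z,y)=0$ implies $\eps(z,y)=0$. The map $\Phi$ identifies the lower rows with $U$. Fix a linear projection $W\to U$, and define a bilinear $\xi$, with zero first row, by letting $\Phi(\xi(z,y))$ be the projection of $M_z\Phi(y)$. Then
\[
 M_z\Phi(y)=\Phi(\xi(z,y))\qquad\text{whenever }\ell(z,y)=0 .
\]
By Lemma~\ref{lem:cubic}, $f(x+t\xi)-f(x)$ vanishes on $\{\ell=0\}$, so it is divisible by the squarefree form $\ell$. By Theorem~\ref{thm:rigid}, $\xi$ vanishes on $\{\ell=0\}$. The last part of Lemma~\ref{lem:cubic} then shows that $F_z$ vanishes on $\ker\ell(z,\cdot)$. For $z\neq0$ this contradicts Lemma~\ref{lem:ann}(c).

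Suppose $k=3$. Let $\ell(z)=0$ be the equation of $K$ in the first row, and choose $z^*\notin K$ in that row. Since $E=0$, for $z\in K$ we can write
\[
 M_z\Phi(y)=\Phi\bigl(\xi(z,y)+\lambda(z,y)z^*\bigr),
\]
with $\xi$ and $\lambda$ bilinear and the first row of $\xi$ zero. Extend $\xi$ bilinearly to all $z$. The cubic $F_z$ does not depend on the first row of its argument. So Lemma~\ref{lem:cubic} again gives the hypothesis of Theorem~\ref{thm:rigid}, and $\xi(z,y)=0$ for $z\in K$. Then $F_z$ vanishes on $\ker\lambda(z,\cdot)$, which is the same contradiction.

\subsection{End of the proof}
None of the three cases of Proposition~\ref{prop:positions} can occur. Hence $f$ has no representation of size $14$ or less. Together with the representation of size $15$ in Section~\ref{sec:upper}, this gives Theorem~\ref{thm:main}.\qed

\medskip
The hypothesis on the field cannot be dropped, since $\per_4=\det_4$ when $2=0$.

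\end{document}
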